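\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\II}{I\!I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Einstein manifolds as minimal orbits]{Einstein manifolds as minimal orbits in \\ symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

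\begin{abstract}
We determine the Einstein manifolds that occur as minimal homogeneous submanifolds of symmetric spaces of non-compact type, with no restriction on rank or codimension. Apart from flats, they are the solvmanifolds that Tamaru attached to parabolic subalgebras, and their reductions to lower rank. The embedding is also Tamaru's, unless the nilradical has an abelian or a Heisenberg factor. This settles the Einstein case of a question of Cidre-D\'iaz and Sanmart\'in-L\'opez. In contrast, every nilsoliton is, up to a Euclidean factor, the nilradical of a minimal Ricci soliton subgroup of a solvable Iwasawa group.
\end{abstract}

\maketitle

\section{Introduction}
This paper connects the theory of non-compact homogeneous Einstein manifolds with that of minimal submanifolds of symmetric spaces.

On the intrinsic side, the solution of the Alekseevskii conjecture~\cite{BoLa} reduces the study of homogeneous Einstein manifolds of negative scalar curvature to that of \emph{Einstein solvmanifolds}. Their nilradicals are the \emph{nilsolitons}, that is, the nilpotent metric Lie algebras whose Ricci operator is a multiple of the identity plus a derivation~\cite{La01}. Nilsolitons come in continuous families from dimension seven on~\cite{La02}, and no classification is known. Nevertheless, Jablonski~\cite{Jab} proved that every Einstein solvmanifold, and every completely solvable Ricci soliton, is isometric to a Lie subgroup of the solvable Iwasawa group of some symmetric space of non-compact type.

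On the extrinsic side, a connected submanifold is called \emph{homogeneous} if it is an orbit of a Lie group of isometries of the ambient space. Every compact homogeneous space is a minimal homogeneous submanifold of a sphere, for a suitable invariant metric~\cite{Hs}. In real hyperbolic spaces, minimal homogeneous submanifolds are totally geodesic~\cite{DiOl}. In complex hyperbolic spaces they were recently classified~\cite{CiDo}, and general results for symmetric spaces can be found in~\cite{ADS}. Tamaru~\cite{Ta11} found a family which belongs to both theories: the solvable part of any parabolic subgroup has an orbit that is minimal and Einstein, and usually not totally geodesic. His construction was extended to some non-symmetric ambient spaces in~\cite{KePa}.

Cidre-D\'iaz and Sanmart\'in-L\'opez~\cite{CiSa} asked whether Jablonski's embedding can be chosen to be minimal. They classified the Ricci soliton subgroups of the solvable Iwasawa group of $\C H^n$, and deduced that the minimal Einstein ones are totally geodesic. For ambient spaces of arbitrary rank, the classifications we know of concern hypersurfaces~\cite{DST,NiPa}. Here we answer the question for Einstein manifolds by proving a converse to Tamaru's theorem.

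Let $\bar M=G/K$ be a symmetric space of non-compact type, possibly reducible, where $G$ is the identity component of the isometry group and $K$ is the isotropy group at a point $o$. Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition, let $\theta$ be the Cartan involution, and put $X^*=-\theta X$. A subalgebra $\g{n}$ of $\g{g}$ consisting of nilpotent elements inherits an inner product from its orbit through $o$. We denote its Ricci operator by $\Ric^{\g{n}}$ and, for an orthonormal basis $\{E_i\}$ of $\g{n}$, we define
\[
H_{\g{n}}=\frac12\sum_i[E_i,E_i^*]\in\g{p}.
\]

\begin{MainTheorem}
A non-flat homogeneous submanifold $M$ of a symmetric space of non-compact type $\bar M$ is minimal and Einstein, with Einstein constant $\lambda$, if and only if $\lambda<0$ and $M$ is congruent to the orbit through $o$ of a subalgebra
\[
\g{s}=\g{b}\oplus\g{n}_1\oplus\dots\oplus\g{n}_r,\qquad H_{\g{n}_1}+\dots+H_{\g{n}_r}\in\g{b}\subset\g{a}_1\oplus\dots\oplus\g{a}_r .
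\]
Here $\g{a}_j\oplus\g{n}_j\subset\g{g}_j$ for some pairwise commuting $\theta$-invariant semisimple subalgebras $\g{g}_1,\dots,\g{g}_r$ of $\g{g}$, and each block $\g{a}_j\oplus\g{n}_j$ is of one of the following types:
\begin{enumerate}[{\rm (i)}]
\item $\g{g}_j$ is simple, its totally geodesic orbit through $o$ has Einstein constant $\lambda$, and $\g{a}_j\oplus\g{n}_j$ is the solvable part of the Langlands decomposition of a proper parabolic subalgebra of $\g{g}_j$.
\item $\g{n}_j$ consists of nilpotent elements and is an abelian, a real Heisenberg or a complex Heisenberg algebra, $\g{a}_j=\R H_{\g{n}_j}$, and $\ad(H_{\g{n}_j})\rvert_{\g{n}_j}=\Ric^{\g{n}_j}-\lambda\id$.
\end{enumerate}
\end{MainTheorem}

\begin{remark}[\textit{Notation}]
The orbit of a subalgebra is the orbit through $o$ of the corresponding connected subgroup. Let $\g{a}_\Phi\oplus\g{n}_\Phi$ be the solvable part of a proper parabolic subalgebra of the isometry algebra of an Einstein symmetric space of non-compact type. For a subspace $\g{b}$ of $\g{a}_\Phi$ containing $H_{\g{n}_\Phi}$, we write $S_{\Phi,\g{b}}$ for the orbit of $\g{b}\oplus\g{n}_\Phi$. Tamaru's examples are those with $\g{b}=\g{a}_\Phi$, and the others arise from them by Heber's reduction of the rank~\cite{He98}. The \emph{nilradical} of a non-flat Einstein solvmanifold is that of its simply transitive completely solvable Lie algebra, which is unique up to isomorphism~\cite{GoWi}.
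\end{remark}

Blocks of type~(ii) give new embeddings (Remark~\ref{rem:exceptional}), but they give no new Einstein manifolds. This leads to the answer to the question above.

\begin{corollary}\label{cor:intrinsic}
A non-flat Einstein solvmanifold is isometric to a minimal homogeneous submanifold of some symmetric space of non-compact type if and only if it is isometric to one of the spaces $S_{\Phi,\g{b}}$. In particular, only finitely many nilradicals occur in each dimension, and there is a six-dimensional Einstein solvmanifold that does not occur.
\end{corollary}

In most cases the embedding is also determined. The second item below extends \cite[Corollary~1.5~(i)]{CiSa}.

\begin{corollary}\label{cor:rigidity}
Let $M$ be a non-flat minimal Einstein homogeneous submanifold of $\bar M$.
\begin{enumerate}[{\rm (i)}]
\item If no direct factor of the nilradical of $M$ is abelian, real Heisenberg or complex Heisenberg, then $M$ is congruent to a submanifold $S_{\Phi,\g{b}}$ of a totally geodesic Einstein submanifold of $\bar M$.
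\item If $\dim\g{b}$ equals the rank of $\bar M$, which is always the case in rank one, then $M$ is totally geodesic.
\end{enumerate}
\end{corollary}

The question in~\cite{CiSa} also concerns Ricci solitons. For them the situation is the opposite: all nilradicals occur, up to a Euclidean factor.

\begin{theorem}\label{thm:solitons}
Let $\g{n}$ be a nilsoliton. There are an integer $k$, a symmetric space of non-compact type and a Lie subgroup $S$ of its solvable Iwasawa group such that $S$ is a minimal submanifold, $S$ is a Ricci soliton with the induced metric, and the nilradical of $S$ is isometrically isomorphic to $\g{n}\times\R^k$.
\end{theorem}

The Euclidean factor cannot be omitted (Remark~\ref{rem:factor}). We stress that homogeneity is always extrinsic in this paper, as it is in~\cite{Jab,CiSa}. Minimal isometric immersions whose image is not an orbit are not treated.

The proof of the Main Theorem has two parts. The first is an identity for minimal orbits of solvable groups, which compares two Ricci curvatures. It resembles the Bochner formulas of geometric superrigidity~\cite{MSY}, but it needs no parallel tensor. For an Einstein orbit with nilradical $\g{n}$, it says that $\g{n}\oplus\g{n}^*$ is closed under all brackets of non-zero weight. The second part is algebraic. It shows that such a subspace becomes a semisimple subalgebra once the brackets of weight zero are added, except for abelian and Heisenberg factors. Similar exceptions appear in Yamaguchi's theorem on prolongations of parabolic nilradicals~\cite{Ya}, which we do not use.

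Section~\ref{sec:prelim} collects notation and curvature formulas. Sections~\ref{sec:identity} and~\ref{sec:nilradical} contain the two parts of the argument. The Main Theorem and its corollaries are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:solitons} in Section~\ref{sec:solitons}.

\section{Preliminaries}\label{sec:prelim}
We identify $T_o\bar M$ with $\g{p}$, and write $X_{\g{k}}=\frac12(X-X^*)$ and $X_{\g{p}}=\frac12(X+X^*)$. The metric at $o$ is $\langle\cdot,\cdot\rangle=2\B\rvert_{\g{p}\times\g{p}}$, where $\B$ is a sum of positive multiples of the Killing forms of the simple ideals of $\g{g}$. Then $(X,Y)=\B(X,Y^*)$ is an inner product on $\g{g}$. Norms $|\cdot|$ and orthogonal complements $\ominus$ refer to it. The map $X\mapsto X^*$ is an isometry with $[X,Y]^*=[Y^*,X^*]$, and
\begin{equation}\label{eq:adjoint}
([X,Y],Z)=(Y,[X^*,Z]),\qquad (Z,[X,Y^*])=([Z,Y],X).
\end{equation}
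Applying the second formula with $Z=[X,X^*]$, and then the first one, we get
\begin{equation}\label{eq:gram}
([X,X^*],[Y,Y^*])=|[X^*,Y]|^2-|[X,Y]|^2 .
\end{equation}

If $\g{s}$ is a subalgebra with $\g{s}\cap\g{k}=0$, its orbit induces on it the inner product
\[
\langle X,Y\rangle=2(X_{\g{p}},Y_{\g{p}})=(X,Y)+\B(X,Y).
\]
If $\g{s}$ is solvable, Lie's theorem shows that the elements of $[\g{s},\g{s}]$ are nilpotent, and that $\B(X,\g{s})=0$ for every nilpotent $X\in\g{s}$. For such an $X$ we thus have $\langle X,Y\rangle=(X,Y)$ for all $Y\in\g{s}$. A non-zero nilpotent operator is not normal, so a non-zero nilpotent $X\in\g{g}$ satisfies $[X,X^*]\neq0$ and lies neither in $\g{k}$ nor in $\g{p}$. Finally, two subalgebras $\g{s}\subset\g{s}'$ with the same projection onto $\g{p}$ have the same orbit, since the smaller orbit is complete and open in the larger one.

\begin{lemma}\label{lem:mean}
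Let $\g{s}$ be a subalgebra with $\g{s}\cap\g{k}=0$ and with $\langle\cdot,\cdot\rangle$-orthonormal basis $\{F_a\}$. Define $H\in\g{s}$ by $\langle H,Y\rangle=\tr\ad(Y)\rvert_{\g{s}}$ for $Y\in\g{s}$. Then the mean curvature vector of the orbit of $\g{s}$ at $o$ is $\frac12\sum_a[F_a,F_a^*]-H_{\g{p}}$.
\end{lemma}

\begin{proof}
The covariant derivative at $o$ of the Killing field induced by $X$ is $\ad(X_{\g{k}})\rvert_{\g{p}}$. Hence $\II(X_{\g{p}},Y_{\g{p}})$ is the normal component of $[X_{\g{k}},Y_{\g{p}}]$ for $X,Y\in\g{s}$ (compare~\cite{ADS,CiDo}). Now $[F_{\g{k}},F_{\g{p}}]=\frac12[F,F^*]$ and $\langle Y_{\g{p}},[F_{\g{k}},F_{\g{p}}]\rangle=\langle[Y,F]_{\g{p}},F_{\g{p}}\rangle$ for any $F$ and $Y$. Summing over the basis, we see that the tangential component of $\frac12\sum_a[F_a,F_a^*]$ is $H_{\g{p}}$.
\end{proof}

We call $\g{s}=\g{b}\oplus\g{n}$ a \emph{split} subalgebra if $\g{n}\neq0$ is a subalgebra consisting of nilpotent elements and $\g{b}$ is an abelian subspace of $\g{p}$ that normalizes $\g{n}$. Then $\g{s}$ is solvable, $\g{s}\cap\g{k}=0$, $\g{b}\perp\g{n}$, $H\in\g{b}$, and $\g{b}$ acts on $\g{n}$ by symmetric derivations. Also $(\g{n},\g{n}^*)=\B(\g{n},\g{n})=0$.

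\begin{lemma}\label{lem:split}
The orbit of a split subalgebra $\g{b}\oplus\g{n}$ is minimal if and only if $H_{\g{n}}\in\g{b}$. In that case $H=H_{\g{n}}$, and $\ad(H)\rvert_{\g{n}}$ is positive definite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mean}, the mean curvature vector is $H_{\g{n}}-H$. It is a normal vector, so it vanishes exactly when $H_{\g{n}}\in\g{b}$. Assume this, and let $X=E_1$ satisfy $[H,X]=dX$. By~\eqref{eq:adjoint}, the projections onto $\g{n}$ of the vectors $[X^*,E_i]$ have squared norms adding up to $\sum_i|[X,E_i]|^2$. Thus, by~\eqref{eq:gram}, $2d=(2H_{\g{n}},[X,X^*])$ is the sum of the squared norms of their components orthogonal to $\g{n}$. This sum is positive, because $[X^*,E_1]$ is a non-zero element of $\g{p}$ and $\g{p}\cap\g{n}=0$.
\end{proof}

Let $\g{b}\oplus\g{n}$ be an orthogonal sum in which $\g{b}$ is abelian and acts on the nilpotent ideal $\g{n}$ by symmetric derivations, one of them positive definite. Its Ricci operator preserves $\g{b}$ and $\g{n}$, and satisfies~\cite{Wo}
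\begin{equation}\label{eq:ricci}
\langle\Ric A,A\rangle=-\tr\ad(A)^2\rvert_{\g{n}}\quad(A\in\g{b}),\qquad\Ric\rvert_{\g{n}}=\Ric^{\g{n}}-\ad(H)\rvert_{\g{n}} .
\end{equation}
Put $c_{ij}^k=\langle[E_i,E_j],E_k\rangle$. If $TE_i=t_iE_i$ for all $i$, the usual formula for $\Ric^{\g{n}}$ gives
\begin{equation}\label{eq:riccin}
\tr(\Ric^{\g{n}}T)=\frac14\sum_{i,j,k}(c_{ij}^k)^2(t_k-t_i-t_j).
\end{equation}
This vanishes when $T$ is a derivation.

For $\g{a}_\Phi\oplus\g{n}_\Phi$ as in the introduction, Tamaru's theorem states that \emph{the orbit of $\g{a}_\Phi\oplus\g{n}_\Phi$ is minimal and Einstein, with the same Einstein constant as the ambient symmetric space}~\cite[Theorems~5.3 and~6.2]{Ta11}.

\section{An identity for minimal orbits}\label{sec:identity}
We first reduce the problem to split subalgebras. We need two deep results. A connected homogeneous Einstein manifold with negative Einstein constant is diffeomorphic to a Euclidean space~\cite{BoLa}. In an Einstein solvable metric Lie algebra $\g{s}$, the orthogonal complement of $[\g{s},\g{s}]$ is abelian~\cite{La10}.

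\begin{proposition}\label{prop:reduction}
A non-flat minimal Einstein homogeneous submanifold $M$ of $\bar M$ has Einstein constant $\lambda<0$ and is congruent to the orbit of a split subalgebra.
\end{proposition}

\begin{proof}
Since $\bar M$ has non-positive curvature and $M$ is minimal, the Gauss equation gives $\lambda\leq0$, with equality only if $M$ is totally geodesic and flat. So $\lambda<0$, and $M$ is diffeomorphic to a Euclidean space. Therefore the isotropy groups of the identity component of the isometry group of $M$ are maximal compact subgroups, and every compact connected group of isometries of $M$ has a fixed point.

Let $M$ be an orbit of a connected Lie subgroup of $G$ with Lie algebra $\g{l}$, and let $\g{k}'\oplus\g{a}'\oplus\g{n}'$ be an Iwasawa decomposition of a Levi factor of $\g{l}$. As $G$ is linear, the subgroup with Lie algebra $\g{k}'$ is compact. It fixes a point of $M$, which we may take to be $o$. The sum $\g{r}$ of $\g{a}'\oplus\g{n}'$ and the radical of $\g{l}$ is then a solvable subalgebra with orbit $M$. Since $[\g{r},\g{r}]\cap\g{k}=0$, there is a complement $\g{s}$ of $\g{r}\cap\g{k}$ in $\g{r}$ containing $[\g{r},\g{r}]$. This is a solvable subalgebra with orbit $M$ and $\g{s}\cap\g{k}=0$. Put $\g{n}=[\g{s},\g{s}]$, and let $\g{a}$ be its $\langle\cdot,\cdot\rangle$-orthogonal complement in $\g{s}$. Then $\g{a}$ is abelian, $H\in\g{a}$, and $\g{n}\neq0$ because $M$ is not flat.

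Take orthonormal bases $\{A_b\}$ of $\g{a}$ and $\{E_i\}$ of $\g{n}$. By Lemma~\ref{lem:mean},
\[
\sum_b[A_b,A_b^*]+\sum_i[E_i,E_i^*]=2H_{\g{p}} .
\]
For $A\in\g{a}$ we have $(H_{\g{p}},[A,A^*])=(H,[A,A^*])=([H,A],A)=0$. Hence~\eqref{eq:gram} yields
\[
\sum_b|[A^*,A_b]|^2+\sum_i\bigl(|[A^*,E_i]|^2-|[A,E_i]|^2\bigr)=0 .
\]
As in Lemma~\ref{lem:split}, the second sum equals the sum of the squared norms of the components of the $[A^*,E_i]$ orthogonal to $\g{n}$. Therefore $[\g{a}^*,\g{a}]=0$ and $[\g{a}^*,\g{n}]\subset\g{n}$. Let $\g{b}$ be the projection of $\g{a}$ onto $\g{p}$. Then $\g{b}\oplus\g{n}$ is split. Both $\g{b}\oplus\g{n}$ and $\g{s}$ lie in the subalgebra $\g{a}+\g{a}^*+\g{n}$, and the three have the same projection onto $\g{p}$. So they all have orbit $M$.
\end{proof}

Let now $\g{b}\oplus\g{n}$ be a split subalgebra with minimal orbit, and put $\g{q}=\g{n}\oplus\g{n}^*$. For $\gamma$ in the dual space of $\g{b}$, let $\g{g}_\gamma$ be the corresponding weight space of $\g{b}$ in $\g{g}$, and let $\g{q}_\gamma=\g{q}\cap\g{g}_\gamma$. We have $\g{q}_\gamma^*=\g{q}_{-\gamma}$. By Lemma~\ref{lem:split}, $\g{n}$ is the sum of the $\g{q}_\gamma$ with $\gamma(H)>0$, and $\g{q}_\gamma=0$ if $\gamma(H)=0$. Choose the basis $\{E_i\}$ to consist of weight vectors. In the next result, which does not assume the Einstein condition, $(\cdot)^\perp$ is the component orthogonal to $\g{q}$.

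\begin{proposition}\label{prop:identity}
Let $A\in\g{b}$, write $[A,E_i]=t_iE_i$, and put $W_A=\sum_it_i[E_i,E_i^*]$. Then
\[
\frac12\sum_{i,j}(t_i-t_j)^2\,\bigl|[E_i^*,E_j]^\perp\bigr|^2+|W_A|^2=-2\sum_it_i^2\langle\Ric E_i,E_i\rangle .
\]
\end{proposition}

\begin{proof}
Put $G_{ij}=([E_i,E_i^*],[E_j,E_j^*])$ and $[H,E_i]=d_iE_i$. We compute the sum $\Sigma=\sum_{i,j}(t_i-t_j)^2G_{ij}$ in two ways. Minimality gives $\sum_jG_{ij}=(2H,[E_i,E_i^*])=2d_i$. Expanding the square, we obtain
\begin{equation}\label{eq:first}
\Sigma=4\sum_id_it_i^2-2|W_A|^2 .
\end{equation}
Next, $([E_i^*,E_j],E_k)=c_{ik}^j$ and $([E_i^*,E_j],E_k^*)=c_{jk}^i$. So~\eqref{eq:gram} reads
\[
G_{ij}=\bigl|[E_i^*,E_j]^\perp\bigr|^2+\sum_k\bigl((c_{ik}^j)^2+(c_{jk}^i)^2-(c_{ij}^k)^2\bigr).
\]
Since $c_{ij}^k\neq0$ implies $t_k=t_i+t_j$, relabelling shows that the structure constants contribute to $\Sigma$ the amount
\[
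\sum_{i,j,k}(c_{ij}^k)^2\bigl(t_j^2+t_i^2-(t_i-t_j)^2\bigr)=\sum_{i,j,k}(c_{ij}^k)^2(t_k^2-t_i^2-t_j^2)=4\sum_it_i^2\langle\Ric^{\g{n}}E_i,E_i\rangle ,
\]
where the last step is~\eqref{eq:riccin}. Comparing with~\eqref{eq:first} and using~\eqref{eq:ricci} gives the result.
\end{proof}

By~\eqref{eq:adjoint} and~\eqref{eq:ricci}, $(W_A,A)=\sum_it_i^2=-\langle\Ric A,A\rangle$. Together with the Cauchy--Schwarz inequality, the identity thus shows that the average of the Ricci curvatures $\langle\Ric E_i,E_i\rangle$, with weights $t_i^2$, is at most the Ricci curvature in the direction of $A$. Einstein orbits realize the equality case.

\begin{corollary}\label{cor:closed}
If the orbit is Einstein with constant $\lambda$, then $W_A=-2\lambda A$ for all $A\in\g{b}$, and
\begin{equation}\label{eq:closed}
[\g{q}_\beta,\g{q}_\gamma]\subset\g{q}_{\beta+\gamma}\qquad\text{whenever }\beta+\gamma\neq0 .
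\end{equation}
\end{corollary}

\begin{proof}
We have $(W_A,A)=\sum_it_i^2=-\lambda\langle A,A\rangle=-2\lambda|A|^2$. Hence the right-hand side in Proposition~\ref{prop:identity} is $4\lambda^2|A|^2$, and $|W_A+2\lambda A|^2=|W_A|^2-4\lambda^2|A|^2$. Therefore
\[
\frac12\sum_{i,j}(t_i-t_j)^2\,\bigl|[E_i^*,E_j]^\perp\bigr|^2+|W_A+2\lambda A|^2=0 .
\]
As $A$ is arbitrary, $[E_i^*,E_j]\in\g{q}$ whenever $E_i$ and $E_j$ have different weights. The remaining cases of~\eqref{eq:closed} hold because $\g{n}$ and $\g{n}^*$ are subalgebras.
\end{proof}

\section{The nilradical}\label{sec:nilradical}
In this section we assume~\eqref{eq:closed} and determine the structure of $\g{q}$. A \emph{partial ideal} is a $*$-invariant subspace $\g{i}$ of $\g{q}$ that is the sum of the spaces $\g{i}_\gamma=\g{i}\cap\g{q}_\gamma$ and satisfies $[\g{q}_\beta,\g{i}_\gamma]\subset\g{i}$ whenever $\beta+\gamma\neq0$. We say that $\g{i}$ is \emph{perfect} if it is spanned by the brackets $[\g{i}_\beta,\g{i}_\gamma]$ with $\beta+\gamma\neq0$. It is \emph{simple} if, moreover, it is non-zero and contains no partial ideal other than $0$ and itself.

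\begin{lemma}\label{lem:decomposition}
The space $\g{q}$ is an orthogonal sum of non-zero partial ideals that commute with each other in $\g{g}$. Each of them is either simple or of the form $\g{c}\oplus\g{c}^*$, where $\g{c}$ is an abelian subspace of a weight space of $\g{n}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:adjoint} and~\eqref{eq:closed}, the orthogonal complement in $\g{q}$ of a partial ideal is a partial ideal. Also, if $\g{i}$ and $\g{j}$ are orthogonal partial ideals, then $[\g{i}_\beta,\g{j}_\gamma]\subset\g{i}\cap\g{j}=0$ for $\beta+\gamma\neq0$. If $\g{i}$ is perfect, this also holds for $\beta+\gamma=0$. Indeed, $\g{i}_\beta$ is spanned by brackets of vectors of $\g{i}$ with weights different from $\beta$, and these vectors commute with $\g{j}_{-\beta}$.

The span $\g{q}'$ of all $[\g{q}_\beta,\g{q}_\gamma]$ with $\beta+\gamma\neq0$ is a partial ideal. Its complement $\g{d}=\g{q}\ominus\g{q}'$ satisfies $[\g{d}_\beta,\g{q}_\gamma]\subset\g{d}\cap\g{q}'=0$ for $\beta+\gamma\neq0$. So the spaces $\g{d}_\alpha\oplus\g{d}_{-\alpha}$, with $\alpha(H)>0$, are pairwise commuting partial ideals of the second kind. Now write $\g{q}'$ as an orthogonal sum of minimal non-zero partial ideals. The brackets that span $\g{q}'$ can only be non-zero between vectors of the same summand. Hence each summand is perfect, and so it commutes with its orthogonal complement in $\g{q}$.
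\end{proof}

\begin{proposition}\label{prop:simple}
Assume that $\g{q}$ is simple. Put $\g{m}_\alpha=[\g{q}_\alpha,\g{q}_{-\alpha}]$ and $\g{m}=\sum_\alpha\g{m}_\alpha$. Then at least one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\g{q}\oplus\g{m}$ is a subalgebra of $\g{g}$.
\item $\g{n}=\g{q}_\alpha\oplus\g{q}_{2\alpha}$ for some $\alpha$, and $\g{n}$ is a real or a complex Heisenberg algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\g{m}_\alpha$ is $*$-invariant. By the Jacobi identity and~\eqref{eq:closed},
\begin{equation}\label{eq:preserves}
[\g{m}_\alpha,\g{q}_\beta]\subset\g{q}_\beta\qquad\text{if }\beta\neq\pm\alpha .
\end{equation}
If $[\g{m}_\alpha,\g{q}_\alpha]\subset\g{q}_\alpha$ for every $\alpha$, then $[\g{m},\g{q}]\subset\g{q}$, hence $[\g{m},\g{m}]\subset\g{m}$, and (i) holds. So we fix $\alpha$ with $\alpha(H)>0$ and $[\g{m}_\alpha,\g{q}_\alpha]\not\subset\g{q}_\alpha$, and we prove~(ii). Put
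\[
\g{v}=\g{q}_\alpha,\qquad\g{z}=\g{q}_{2\alpha},\qquad\g{v}_0=\{Z\in\g{v}:[\g{m}_\alpha,Z]\subset\g{v}\},\qquad\g{w}=\g{v}\ominus\g{v}_0\neq0 .
\]

\textbf{Step 1: two symmetries.} For $X,Y,Z\in\g{v}$, let $\delta(X,Y,Z)$ be the component of $[[X,Y^*],Z]$ in $\g{g}_\alpha\ominus\g{v}$. Thus $Z\in\g{v}_0$ if and only if $\delta(\cdot,\cdot,Z)=0$. For $V\in\g{z}$, define $J_V\colon\g{g}_\alpha\to\g{g}_\alpha$ by $J_VX=[V,X^*]$. By~\eqref{eq:adjoint},
\begin{equation}\label{eq:J}
(J_VX,Y)=-(V,[X,Y]).
\end{equation}
So $J_V$ is skew-symmetric. It preserves $\g{v}$ by~\eqref{eq:closed}, and hence also $\g{g}_\alpha\ominus\g{v}$. We claim that
\begin{equation}\label{eq:delta}
\delta(X,Y,Z)=\delta(Z,Y,X),\qquad J_V\delta(X,Y,Z)=-\delta(Y,X,J_VZ).
\end{equation}
The first equality follows from $[[X,Y^*],Z]-[[Z,Y^*],X]=[[X,Z],Y^*]\in\g{v}$. For the second, put $C=[X,Y^*]$, so that $C^*=[Y,X^*]$. Then
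\[
J_V[C,Z]=[V,[Z^*,C^*]]=-[C^*,J_VZ]+[Z^*,[V,C^*]],
\]
and the last term lies in $\g{v}$ because $[V,C^*]\in\g{z}$ by~\eqref{eq:preserves}. This proves the claim. It follows that every $J_V$ preserves $\g{v}_0$, and therefore $\g{w}$. By~\eqref{eq:J}, $[\g{w},\g{v}_0]=0$.

\textbf{Step 2: the only weights of $\g{n}$ are $\alpha$ and $2\alpha$.} Let $\Omega=\{0,\alpha,-\alpha,-2\alpha\}$. If $\beta\notin\Omega$, then $\g{m}_\alpha$ preserves $\g{q}_{-\beta}$ and $\g{q}_{\alpha+\beta}$ by~\eqref{eq:preserves}, so $[\g{q}_{-\beta},\g{q}_{\alpha+\beta}]\subset\g{v}_0$. Using~\eqref{eq:adjoint} and~\eqref{eq:closed}, we deduce that
\[
[\g{w},\g{q}_\beta]=0\qquad\text{for }\beta\notin\Omega .
\]
Suppose that $[\g{w},\g{w}]=0$. Then $[\g{w},\g{v}]=0$, and~\eqref{eq:J} gives $[\g{w},\g{q}_{-2\alpha}]=0$. So $\g{w}$ commutes with $\g{q}_\beta$ for all $\beta\neq-\alpha$. By~\eqref{eq:adjoint}, $\g{w}$ is then orthogonal to all $[\g{q}_\beta,\g{q}_\gamma]$ with $\beta+\gamma=\alpha$, which is impossible since $\g{q}$ is perfect. Hence $[\g{w},\g{w}]\neq0$, and so the space
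\[
\g{z}_1=\{V\in\g{z}:[V,\g{q}_\beta]=0\text{ for all }\beta\notin\Omega\},
\]
which contains $[\g{w},\g{w}]$, is non-zero. By~\eqref{eq:preserves}, $\g{m}_\alpha$ preserves $\g{z}_1$. As $-3\alpha\notin\Omega$, we have $[\g{z}_1^*,\g{q}_{3\alpha}]=0$, and~\eqref{eq:adjoint} gives $[\g{z}_1,\g{v}]=0$. Thus $\g{z}_1$ commutes with $\g{q}_\gamma$ for all $\gamma\neq-\alpha,-2\alpha$.

Put $\g{v}_1=[\g{z}_1,\g{v}^*]$. Let $V\in\g{z}_1$, $Y\in\g{v}$ and $Q\in\g{q}_\beta$, with $\beta\neq0,-\alpha,-2\alpha$. Then $[[V,Y^*],Q]=[V,[Y^*,Q]]$. If $\beta\neq\alpha$ this vanishes, since $[Y^*,Q]\in\g{q}_{\beta-\alpha}$. If $\beta=\alpha$ it lies in $[\g{m}_\alpha,\g{z}_1]\subset\g{z}_1$. In particular $[\g{v}_1,\g{v}]\subset\g{z}_1$, so $J_W\g{v}_1=0$ for $W\in\g{z}\ominus\g{z}_1$ by~\eqref{eq:J}. Hence $J_W\g{v}_1\subset\g{v}_1$ for all $W\in\g{z}$, that is, $[\g{v}_1,\g{q}_{-2\alpha}]\subset\g{v}_1^*$.

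We have shown that $\g{v}_1\oplus\g{z}_1\oplus\g{v}_1^*\oplus\g{z}_1^*$ is a non-zero partial ideal, so it equals $\g{q}$. Therefore $\g{n}=\g{v}\oplus\g{z}$, and $\g{z}$ is central in $\g{n}$. Since $\g{q}$ is perfect, $\g{z}=[\g{v},\g{v}]$ and $\g{v}=[\g{z},\g{v}^*]$. The latter means that the maps $J_V$ have no common kernel in $\g{v}$.

\textbf{Step 3: $\g{m}_{2\alpha}$ acts irreducibly on $\g{z}$.} For $V,W\in\g{z}$ and $X\in\g{v}$ we have
\begin{equation}\label{eq:JJ}
[[W,V^*],X]=[W,[V^*,X]]=-J_WJ_VX .
\end{equation}
So $\g{m}_{2\alpha}$ preserves $\g{v}$ and $\g{w}$, and hence $\g{z}$ and $[\g{w},\g{w}]$. Let $\g{z}'\neq0$ be an invariant subspace of $\g{z}$, and take $V\in\g{z}'$ and $W\in\g{z}\ominus\g{z}'$. For every $C\in\g{m}_{2\alpha}$ we have $(C,[W,V^*])=([C,V],W)=0$. Thus $[W,V^*]=0$, and $J_WJ_V=0$ on $\g{v}$. It follows that $\g{v}'=[\g{z}',\g{v}^*]$ is preserved by all the maps $J$ and, by~\eqref{eq:J}, that $[\g{v}',\g{v}]\subset\g{z}'$. So $\g{v}'\oplus\g{z}'\oplus\g{v}'^*\oplus\g{z}'^*$ is a partial ideal, and $\g{z}'=\g{z}$. In particular, $\g{z}=[\g{w},\g{w}]$.

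\textbf{Step 4: conclusion.} Let $a$ and $b$ be operators of the form $J_WJ_V$. By~\eqref{eq:delta}, $a\,\delta(X,Y,Z)=\delta(X,Y,aZ)=\delta(aX,Y,Z)$, and likewise for $b$. Therefore
\[
\delta(X,Y,abZ)=\delta(aX,Y,bZ)=b\,\delta(aX,Y,Z)=b\,\delta(X,Y,aZ)=\delta(X,Y,baZ).
\]
So $ab-ba$ maps $\g{w}$ into $\g{w}\cap\g{v}_0=0$. By~\eqref{eq:JJ}, the elements of $\g{m}_{2\alpha}$ act by commuting operators on $\g{w}$, and hence on $\g{z}=[\g{w},\g{w}]$. This action is irreducible and closed under transposition. Consequently $\dim\g{z}\leq2$, and the symmetric part of $\ad(C)\rvert_{\g{z}}$ is a multiple of the identity for each $C\in\g{m}_{2\alpha}$.

If $\dim\g{z}=1$, the bracket is a non-degenerate skew-symmetric form on $\g{v}$, and $\g{n}$ is a real Heisenberg algebra. Otherwise, let $\{V,W\}$ be an orthonormal basis of $\g{z}$. By~\eqref{eq:adjoint}, the elements $[V,W^*]+[W,V^*]$ and $[V,V^*]-[W,W^*]$ of $\g{m}_{2\alpha}$ are orthogonal to $\g{m}_{2\alpha}$, so they vanish. Then~\eqref{eq:JJ} gives $J_VJ_W=-J_WJ_V$ and $J_V^2=J_W^2$ on $\g{v}$. Hence $J_V$ is invertible on $\g{v}$, and $I=J_V^{-1}J_W$ satisfies $I^2=-\id$. The components $\omega_V$ and $\omega_W$ of the bracket are related by $\omega_W(X,Y)=\omega_V(IX,Y)$. Thus $\omega_V-i\omega_W$ is a complex symplectic form on $(\g{v},I)$, and $\g{n}$ is a complex Heisenberg algebra.
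\end{proof}

\section{The Main Theorem and its corollaries}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
Assume first that $\g{s}$ is as in the statement, and write $H_j=H_{\g{n}_j}$. Each block has a minimal Einstein orbit with constant $\lambda$. For type~(i) this is Tamaru's theorem, as the orbit of $\g{g}_j$ is totally geodesic. For type~(ii) it follows from Lemma~\ref{lem:split} and~\eqref{eq:ricci}, since~\eqref{eq:riccin} gives
\[
\tr\ad(H_j)^2\rvert_{\g{n}_j}=-\lambda\tr\ad(H_j)\rvert_{\g{n}_j}=-\lambda\langle H_j,H_j\rangle .
\]
Commuting $\theta$-invariant semisimple subalgebras are orthogonal. So $\g{n}=\bigoplus_j\g{n}_j$ has $H_{\g{n}}=\sum_jH_j\in\g{b}$, and the orbit of $\g{s}$ is minimal. Applying~\eqref{eq:ricci} to $\g{s}$ and to each block shows that it is Einstein with constant $\lambda$.

Conversely, let $M$ be non-flat, minimal and Einstein. By Proposition~\ref{prop:reduction}, $\lambda<0$ and we may assume that $M$ is the orbit of a split subalgebra $\g{b}\oplus\g{n}$. Corollary~\ref{cor:closed} applies. Let $\g{q}=\g{q}^1\oplus\dots\oplus\g{q}^r$ be given by Lemma~\ref{lem:decomposition}. Put $\g{n}_j=\g{n}\cap\g{q}^j$ and $H_j=H_{\g{n}_j}$, and let $\g{g}_j$ be the subalgebra generated by $\g{q}^j$.

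The $\g{g}_j$ commute pairwise, and they are $\theta$-invariant, hence reductive. We have $H_j\in\g{g}_j\cap\g{p}$ and $H=\sum_jH_j\in\g{b}$. So $\ad(H_j)=\ad(H)$ on $\g{g}_j$, and $\g{q}^j=[H_j,\g{q}^j]\subset[\g{g}_j,\g{g}_j]$. Thus $\g{g}_j$ is semisimple. By~\eqref{eq:ricci},
\begin{equation}\label{eq:block}
\ad(H_j)\rvert_{\g{n}_j}=\Ric^{\g{n}_j}-\lambda\id .
\end{equation}
Since $A=-W_A/(2\lambda)$, every $A\in\g{b}$ is a sum $\sum_jA_j$ with $A_j\in\g{g}_j\cap\g{p}$, and $\ad(A_j)=\ad(A)$ on $\g{g}_j$. It remains to identify each block and to check that $A_j\in\g{a}_j$.

Suppose that $\g{q}^j$ is of the second kind in Lemma~\ref{lem:decomposition}, or that it is simple and satisfies Proposition~\ref{prop:simple}~(ii). The weights of $\g{n}_j$ are then proportional, so $A_j-cH_j$ centralizes $\g{q}^j$ for some $c\in\R$. As $\g{g}_j$ is semisimple, $A_j=cH_j$. By~\eqref{eq:block} we get a block of type~(ii).

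In the remaining case, $\g{q}^j$ is simple and $\g{g}_j=\g{n}_j^*\oplus\g{m}\oplus\g{n}_j$, where $\g{m}$ commutes with $\g{b}$. These three summands are the negative, zero and positive parts of $\g{g}_j$ for $\ad(H_j)$. Hence $\g{m}\oplus\g{n}_j$ is a proper parabolic subalgebra of $\g{g}_j$. Its solvable part is $\g{a}_j\oplus\g{n}_j$, where $\g{a}_j$ is the centralizer of $\g{m}$ in $\g{g}_j\cap\g{p}$. In particular $A_j\in\g{a}_j$. As $\g{q}^j$ is the sum of the non-zero weight spaces of $\g{g}_j$, any splitting of $\g{g}_j$ into two ideals splits $\g{q}^j$ into two partial ideals. Since $\g{q}^j$ is simple and generates $\g{g}_j$, the algebra $\g{g}_j$ is simple. Finally, Tamaru's theorem and~\eqref{eq:block} show that the orbit of $\g{g}_j$ has Einstein constant $\lambda$. We get a block of type~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intrinsic}]
The spaces $S_{\Phi,\g{b}}$ are minimal and Einstein by the Main Theorem. For the converse, it suffices to replace each block of type~(ii) by an isometrically isomorphic block of type~(i), in another ambient space. Indeed, such an isomorphism preserves the nilradical, its orthogonal complement and the vector $H$.

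A nilsoliton metric on a given Lie algebra is unique up to automorphisms and scaling~\cite[Theorem~3.5]{La01}, and in the non-abelian case the scale is fixed by $\lambda$. Using~\eqref{eq:block} and $\langle H_j,H_j\rangle=\tr\ad(H_j)\rvert_{\g{n}_j}$, we see that a block with $\dim\g{a}_j=1$ is determined, up to isometric isomorphism, by $\lambda$ and the Lie algebra $\g{n}_j$. Now $\R^k$ is the nilradical of a parabolic subalgebra of $\g{so}(k+1,1)$. For $\mathbb{F}=\R$ or $\C$, the Heisenberg algebra of dimension $2k+1$ over $\mathbb{F}$ is the nilradical of the stabilizer of a line in $\g{sp}(2k+2,\mathbb{F})$. In all these cases $\dim\g{a}_\Phi=1$, and the metric can be scaled to have Einstein constant $\lambda$. This proves the first claim.

After discarding the simple ideals that do not meet $\g{n}_\Phi$, the semisimple algebra equals $\g{n}_\Phi^*+[\g{n}_\Phi,\g{n}_\Phi^*]+\g{n}_\Phi$. Its dimension is thus bounded in terms of $\dim\g{n}_\Phi$, and the finiteness follows.

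Finally, let $\g{f}$ have an orthonormal basis $X_1,\dots,X_5$ with non-zero brackets
\[
[X_1,X_2]=\sqrt3X_3,\quad[X_1,X_3]=\sqrt3X_4,\quad[X_1,X_4]=\sqrt2X_5,\quad[X_2,X_3]=\sqrt2X_5 .
\]
Then $\Ric^{\g{f}}=-\frac{11}2\id+\frac32\diag(1,2,3,4,5)$. So $\g{f}$ is a nilsoliton and has a six-dimensional Einstein extension. Suppose that $\g{f}$ is the nilradical of a parabolic subalgebra. Its center is one-dimensional, so $\g{f}\otimes\C$ is the nilradical of a parabolic subalgebra of a complex simple Lie algebra, defined by a proper subset $\Phi$ of the simple roots. For each simple root, add up the simple roots along a shortest path in the Dynkin diagram from it to the complement of $\Phi$. This gives distinct roots that occur in the abelianization of $\g{f}\otimes\C$, which has dimension two. So the rank is at most two. The only five-dimensional nilradicals in that range are those of the two maximal parabolic subalgebras of $G_2$, which are $2$-step and $3$-step nilpotent. But $\g{f}$ is $4$-step nilpotent, a contradiction.
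\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigidity}]
In case~(i) all blocks are of type~(i), and the required totally geodesic submanifold is the orbit of $\g{g}_1\oplus\dots\oplus\g{g}_r$. In case~(ii), $\g{b}$ is its own centralizer in $\g{p}$. For $X,Y\in\g{s}$, property~\eqref{eq:closed} shows that $[X_{\g{k}},Y_{\g{p}}]$ lies in $\g{q}+\g{g}_0$, and hence in $(\g{q}\cap\g{p})+(\g{g}_0\cap\g{p})=T_oM$. Thus $\II=0$.
\end{proof}

\begin{remark}\label{rem:exceptional}
Each kind of block of type~(ii) is needed. The algebra $\R^k$, $k\geq2$, is also a parabolic nilradical in $\g{sl}(k+1,\R)$, and the Heisenberg algebra of dimension $2k+1$ over $\mathbb{F}$ is one in $\g{sl}(k+2,\mathbb{F})$. So each of them embeds isometrically, with the same $\lambda$, into two non-isomorphic simple algebras $\g{g}'$ and $\g{g}''$. The diagonal embedding into $\g{g}'\oplus\g{g}''$, with the form $\frac12(\B'+\B'')$, satisfies~\eqref{eq:block}. Here $\g{n}\oplus\g{n}^*$ generates $\g{g}'\oplus\g{g}''$, and $\g{n}$ is not a parabolic nilradical of this algebra. We do not classify the blocks of type~(ii) up to congruence.
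\end{remark}

\section{Minimal Ricci solitons}\label{sec:solitons}
Let $\g{l}$ be a nilpotent metric Lie algebra with orthonormal basis $\{E_i\}$, and let $P$ be a positive definite symmetric derivation of $\g{l}$. A representation $\rho\colon\g{l}\to\g{sl}(V)$ on a Euclidean space is \emph{$P$-adapted} if $\Gamma_\rho=\sum_i[\rho(E_i),\rho(E_i)^t]$ satisfies $[\Gamma_\rho,\rho(X)]=2\rho(PX)$ for all $X\in\g{l}$. The eigenspaces of $P$ are then mutually orthogonal for the form $h_\rho(X,Y)=\tr\rho(X)\rho(Y)^t$. For example, let $F$ be a unit vector orthogonal to $[\g{l},\g{l}]$ with $PF=tF$. Then
\begin{equation}\label{eq:sl2}
\rho(X)=\sqrt t\,\langle X,F\rangle\begin{pmatrix}0&1\\0&0\end{pmatrix}\quad\text{is $P$-adapted, with}\quad h_\rho=t\,\langle\cdot,F\rangle^2 .
\end{equation}

\begin{lemma}\label{lem:adapted}
Suppose that $\langle\cdot,\cdot\rangle=\sum_\nu c_\nu h_{\rho_\nu}$ for finitely many $P$-adapted representations $\rho_\nu$ and constants $c_\nu>0$. Then $\g{l}$ embeds isometrically into a solvable Iwasawa algebra in such a way that $\ad(H_{\g{l}})\rvert_{\g{l}}=P$ and $\R H_{\g{l}}\oplus\g{l}$ is a subalgebra of it with minimal orbit.
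\end{lemma}

\begin{proof}
Take $\g{g}=\bigoplus_\nu\g{sl}(V_\nu)$, with $\B$ equal to $c_\nu$ times the trace form on the $\nu$-th summand. The homomorphism $(\rho_\nu)_\nu$ is isometric, and $2H_{\g{l}}=(\Gamma_{\rho_\nu})_\nu$. So $\ad(H_{\g{l}})\rvert_{\g{l}}=P$. As $P$ is positive, $\R H_{\g{l}}\oplus\g{l}$ lies in the solvable Iwasawa algebra of any Weyl chamber whose closure contains $H_{\g{l}}$. Its orbit is minimal by Lemma~\ref{lem:split}.
\end{proof}

Let $\g{n}$ be a nilsoliton, scaled so that $D_{\g{n}}=\Ric^{\g{n}}+\id$ is a derivation. Some positive multiple $D$ of $D_{\g{n}}$ has positive integer eigenvalues~\cite[Theorem~4.14]{He98}, \cite{La01}. Write $\g{n}=\g{n}_1\oplus\dots\oplus\g{n}_\ell$, where now $D=s\id$ on $\g{n}_s$. We allow zero summands and take $\ell\geq2$. On $\R^{\ell+1}$, with orthonormal basis $u_0,\dots,u_\ell$, define $\tau$ and $\sigma$ by
\[
\tau u_j=\sqrt{(j+1)(\ell-j)-1}\;u_{j+1}\ \ (j<\ell),\quad\tau u_\ell=0,\qquad\sigma u_0=u_\ell,\quad\sigma u_j=0\ \ (j>0).
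\]
Then $\tau\sigma=\sigma\tau=\sigma^2=0$, $\tau^s\neq0$ for $s\leq\ell$, and $([\tau,\tau^t]+[\sigma,\sigma^t])u_j=(2j-\ell)u_j$.

Let $\mathcal{Q}$ be the space of symmetric bilinear forms on $\g{n}$ for which the $\g{n}_s$ are mutually orthogonal. To any representation $\pi$ of $\g{n}$ on a Euclidean space $U$ we associate the form $f_\pi\in\mathcal{Q}$ which equals $\tr(\tau^s(\tau^s)^t)\,\tr\pi(X)\pi(Y)^t$ for $X,Y\in\g{n}_s$.

The next lemma makes $\pi$ adapted at the cost of adding abelian generators. It uses the standard fact that a moment map is a submersion at a point with no infinitesimal symmetries (compare~\cite{Ki}).

\begin{lemma}\label{lem:perturbation}
Let $d=\dim U$. For small $\varepsilon>0$ there is a $P_\varepsilon$-adapted representation $\rho_\varepsilon$ of $\g{n}\times\R^{1+d^2}$, where $\varepsilon P_\varepsilon$ equals $D$ on $\g{n}$ and $\diag(1,\ell,\dots,\ell)$ on $\R^{1+d^2}$. Moreover, the restriction of $h_{\rho_\varepsilon}$ to $\g{n}$ tends to $f_\pi$ as $\varepsilon\to0$.
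\end{lemma}

\begin{proof}
On $V=U\otimes\R^{\ell+1}$, define a representation of $\g{n}$ by $\rho(X)=\pi(X)\otimes\tau^s$ for $X\in\g{n}_s$. Let $\varphi_0=\id\otimes\tau$, and let $\varphi_1,\dots,\varphi_{d^2}$ be the operators $d^{-1/2}e\otimes\sigma$, where $e$ runs over the matrix units of $U$ in an orthonormal basis. The $\varphi_a$ commute with each other and with $\rho(\g{n})$. Put $\mu(x)=[x,x^t]$. Then
\[
\Gamma:=\sum_a\mu(\varphi_a)=\id\otimes\diag(2j-\ell)_{j=0}^{\ell}.
\]
The operators $\rho(X)$ with $X\in\g{n}_s$, $\varphi_0$, and $\varphi_a$ with $a\geq1$ are eigenvectors of $\ad(\Gamma)$ with eigenvalues $2s$, $2$ and $2\ell$, respectively.

Let $\mathcal{S}$ be the space of traceless symmetric operators on $V$ commuting with $\Gamma$. Take the basis $\{E_i\}$ of $\g{n}$ to consist of eigenvectors of $D$, and define $\Psi\colon\mathcal{S}\times\R\to\mathcal{S}$ by
\[
\Psi(B,\varepsilon)=\sum_a\mu(e^B\varphi_ae^{-B})+\varepsilon\sum_i\mu(e^B\rho(E_i)e^{-B}).
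\]
We have $\Psi(0,0)=\Gamma$. The derivative $L$ of $\Psi(\cdot,0)$ at $0$ satisfies $\tr(L(B)B)=2\sum_a|[B,\varphi_a]|^2$, with the Frobenius norm. If $B\in\mathcal{S}$ commutes with $\varphi_0$, then $B=B_0\otimes\id$. If it also commutes with the other $\varphi_a$, then $B_0$ is scalar, so $B=0$. Hence $L$ is invertible. The implicit function theorem gives $B=B(\varepsilon)$ with $\Psi(B,\varepsilon)=\Gamma$ and $B(\varepsilon)\to0$.

Let $\rho_\varepsilon$ be $e^B\rho\,e^{-B}$ on $\g{n}$, and let it map the standard basis of $\R^{1+d^2}$ to the operators $\varepsilon^{-1/2}e^B\varphi_ae^{-B}$. Then $\Gamma_{\rho_\varepsilon}=\Gamma/\varepsilon$, and both claims follow.
\end{proof}

The idea of the following lemma, namely combining adjoint representations of quotients with dilations, is Jablonski's~\cite{Jab}.

\begin{lemma}\label{lem:cone}
The inner product of $\g{n}$ is a linear combination, with positive coefficients, of finitely many forms $f_\pi$ that span $\mathcal{Q}$.
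\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the convex cone generated by all the $f_\pi$. Fix $s$, and let $\g{n}$ act on $U=\R\oplus(\g{n}/\bigoplus_{s'>s}\g{n}_{s'})$ by $\pi(X)(c,Y)=(0,cDX+[X,Y])$. This is a representation because $D$ is a derivation. It vanishes on $\g{n}_{s'}$ for $s'>s$, and $\pi(X)(c,Y)=(0,csX)$ for $X\in\g{n}_s$. By choosing the inner product of $U$, we can make $f_\pi$ any prescribed inner product on $\g{n}_s$. As $u\to\infty$, the forms $e^{-2su}f_{\pi\circ\exp(uD)}$ converge to that inner product, extended by zero.

So the closure of $\mathcal{C}$ contains all positive definite forms in $\mathcal{Q}$. Since $\mathcal{C}$ is convex, they are interior points of $\mathcal{C}$. Hence $\langle\cdot,\cdot\rangle$ lies in the interior of a simplex with vertices in $\mathcal{C}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solitons}]
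Let $\pi_1,\dots,\pi_m$ be given by Lemma~\ref{lem:cone}, and apply Lemma~\ref{lem:perturbation} to each of them with the same $\varepsilon<1$. We obtain representations $\rho_\nu$ of $\g{n}\times\R^{k_\nu}$. The conclusion of Lemma~\ref{lem:cone} is stable under small perturbations of the forms in $\mathcal{Q}$. So, if $\varepsilon$ is small, there are $c_\nu>0$ with $\sum_\nu c_\nu h_{\rho_\nu}=\langle\cdot,\cdot\rangle$ on $\g{n}$. For positive integers $p$ and $k'$, consider the orthogonal product
\[
\g{l}=\g{n}\times(\R^{k_1})^p\times\dots\times(\R^{k_m})^p\times\R^{k'}=\g{n}\times\R^k .
\]
Define $P$ as in Lemma~\ref{lem:perturbation} on $\g{n}$ and on each copy of $\R^{k_\nu}$, and as $t\id$ on $\R^{k'}$, where $0<t<1$.

For each $\nu$, each of the $p$ copies of $\R^{k_\nu}$ and each sign, take the representation of $\g{l}$ that equals $\rho_\nu$ on $\g{n}$, equals $\pm\rho_\nu$ on that copy, and vanishes on the other abelian factors. All these representations are $P$-adapted. Let $h$ be the sum of their forms, with coefficients $c_\nu/(2p)$. Then $h=\langle\cdot,\cdot\rangle$ on $\g{n}$. The two signs make the factors of $\g{l}$ mutually $h$-orthogonal, and $h=(c_\nu/p)h_{\rho_\nu}$ on each copy of $\R^{k_\nu}$. Fix $p$ so large that $\langle\cdot,\cdot\rangle-h$ is positive definite on $\R^k$. This form vanishes on $\g{n}$ and is diagonal in an orthonormal basis of eigenvectors of $P$. So it is a positive combination of forms as in~\eqref{eq:sl2}, and Lemma~\ref{lem:adapted} applies.

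It remains to choose $k'$ and $t$. All eigenvalues of $P$ on $\g{l}\ominus\R^{k'}$ are greater than $1$, so the trace $\kappa$ of $P^2-P$ on that space is positive. Take $k'\geq4\kappa$ and solve $k'(t-t^2)=\kappa$. Then $\tr P^2=\tr P=\langle H_{\g{l}},H_{\g{l}}\rangle$. By~\eqref{eq:ricci}, the Ricci operator of $\g{s}=\R H_{\g{l}}\oplus\g{l}$ is $-\id+D'$, where $D'H_{\g{l}}=0$ and $D'\rvert_{\g{l}}=(D_{\g{n}}\oplus\id)-P$. The latter is a derivation of $\g{l}$ commuting with $P$, so $D'$ is a derivation of $\g{s}$. Thus the corresponding subgroup $S$ is a Ricci soliton~\cite{La11}. It is minimal by Lemma~\ref{lem:adapted}, and its nilradical is $\g{l}$.
\end{proof}

\begin{remark}\label{rem:factor}
We cannot take $k=0$ for the nilsoliton $\g{f}$ of Section~\ref{sec:main}. Its derivations are triangular in the basis $X_1,\dots,X_5$, so the symmetric ones are the multiples of $\diag(1,2,3,4,5)$. A Ricci soliton subgroup of a solvable Iwasawa group is completely solvable, and hence an algebraic Ricci soliton. If its nilradical is $\g{f}$, then by~\cite[Proposition~4.3 and Theorem~4.8]{La11} it is either $\g{f}$ itself or the Einstein extension of $\g{f}$. The former has a direction of positive Ricci curvature, so it is not minimal by the Gauss equation. The latter is not minimal by Corollary~\ref{cor:intrinsic}.
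\end{remark}

\end{document}
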